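\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\CAT}{C_{\rm AT}}
\newcommand{\bJ}{\overline J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\tc}{\,|\,}

\title[Nonlinear spin exchange at all temperatures]{Entropy Decay and Kac's Program for Nonlinear Spin Exchange at All Temperatures}
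\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Boltzmann-type spin-exchange equation of Caputo and Morellini for the Ising model. We prove that relative entropy decays exponentially for every interaction and every transport kernel, at a rate independent of the initial state. For interactions with bounded row sums, this rate agrees with the Glauber spectral gap, minimized over the admissible fields, up to polynomial factors and the log-Sobolev constant of the transport. For the Curie--Weiss model with mean-field transport in each component, it is of order $n^{-1}$ for $\beta<1$, of order $n^{-3/2}$ for $\beta=1$, and exponentially small for $\beta>1$. We also prove the covariance bound conjectured by Caputo and Morellini. As a consequence, the Kac particle system satisfies a modified log-Sobolev inequality, uniformly in the number of particles, at all temperatures.
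\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the quadratic evolution
\begin{equation}\label{eq:main}
\frac{dp_t}{dt}=p_t\circ p_t-p_t,\qquad p_0=p,
\end{equation}
for probability measures on $\Omega=\{-1,1\}^n$, $n\ge2$, in which two configurations collide by trading one spin. Caputo and Morellini \cite{CM} introduced the model and proved exponential decay of relative entropy for weak interactions and mean-field transport. They left three problems open \cite[Section 4.5]{CM}: exponential decay for arbitrary interactions, the behavior of the Curie--Weiss model for $\beta\ge 1/2$, and a conjectured covariance bound for the associated particle system. We solve all three.

\subsection{Spin system and collision kernel}
For a symmetric matrix $J\in\R^{n\times n}$ and $h\in\R^n$, let
\[
\mu_{J,h}(\sigma)\propto\exp\big(\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle\big),\qquad
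\bJ=\max_\ell\sum_{k\ne\ell}|J_{\ell k}| .
\]
The diagonal of $J$ does not affect the model. We write $\mu_J=\mu_{J,0}$, and $\lambda(\cdot)$ for the largest eigenvalue of a matrix.

A \emph{transport kernel} is a symmetric stochastic matrix $\cK$ on $[n]$. In a collision of $(\sigma,\sigma')$, a pair of sites $(\ell,k)$ is drawn with probability $\cK(\ell,k)/n$. Swapping $\sigma_\ell$ with $\sigma'_k$ gives a proposal $(\tau,\tau')$, which is accepted with probability
\[
\frac{\mu_J(\tau)\mu_J(\tau')}{\mu_J(\sigma)\mu_J(\sigma')+\mu_J(\tau)\mu_J(\tau')}.
\]
The measure $p\circ p$ is the law of the first configuration after a collision of two independent samples from $p$.

Let $\cA$ be the partition of $[n]$ into irreducible components of $\cK$, and let $\Gamma_\cA$ be the set of fields that are constant on each component. The \emph{multi-component mean-field kernel} $\cK_\cA$ has entries $1/|A|$ when $\ell,k$ lie in the same $A\in\cA$, and $0$ otherwise. Its extreme cases are the single-site kernel $\cK=I$ and the mean-field kernel $\cK\equiv1/n$.

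Set $M_A=\sum_{\ell\in A}\sigma_\ell$. The \emph{profile} $(p_t[M_A]/|A|)_{A\in\cA}$ is conserved by \eqref{eq:main}. Each profile in $(-1,1)^\cA$ is that of $\mu_{J,h}$ for exactly one $h\in\Gamma_\cA$, and this measure is stationary \cite[Lemmas 2.1, 2.2, 2.5]{CM}. Let $\alpha(h)$ be the largest constant such that
\begin{equation}\label{eq:decay}
H(p_t\tc\mu_{J,h})\le e^{-\alpha(h)t}H(p\tc\mu_{J,h}),\qquad t\ge0,
\end{equation}
for all $p$ with the profile of $\mu_{J,h}$, where $H$ is relative entropy. We study the uniform rate
\[
\alpha=\inf_{h\in\Gamma_\cA}\alpha(h).
\]
The main theorem of \cite{CM} states that $\alpha\ge\frac1{4n}(1-2\lambda(J))^2e^{-16\bJ}$ when $\cK=\cK_\cA$, $J$ is nonnegative definite and $\lambda(J)<1/2$. (There, $\bJ$ also includes the diagonal.)

\subsection{Entropy decay}
Throughout, we write
\[
\Phi(u,v)=u\log\frac uv-u+v,\qquad\Psi(u,v)=(u-v)\log\frac uv,
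\]
and $c,C$ denote positive constants, universal unless stated otherwise.

Our bound involves two linear quantities. The first is the modified log-Sobolev constant $\gamma$ of $\cK$. This is the largest number such that
\begin{equation}\label{eq:gamma}
\frac12\sum_{\ell,k\in A}\cK(\ell,k)\Psi(u_\ell,u_k)\ge\gamma\sum_{\ell\in A}\Phi(u_\ell,\bar u)
\end{equation}
for all $A\in\cA$ and $u\in(0,\infty)^A$, where $\bar u$ is the average of $u$. By irreducibility, $\gamma\in(0,\infty]$. Put $\gamma_*=\min\{1,2\gamma\}$. For $\cK=\cK_\cA$ the left side of \eqref{eq:gamma} equals $\sum_\ell\Psi(u_\ell,\bar u)$, so $\gamma_*=1$.

The second is the approximate tensorization constant $\CAT$. This is the smallest number such that, for all $p$ and all $\mu=\mu_{J,h}$ with $h\in\Gamma_\cA$,
\begin{equation}\label{eq:AT}
H(p\tc\mu)\le\CAT\sum_{\ell=1}^nH_\ell(p\tc\mu),\qquad
H_\ell(p\tc\mu)=\sum_xp(x)H\big(p(\cdot\tc x)\tc\mu(\cdot\tc x)\big).
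\end{equation}
Here $x$ runs over the configurations on $[n]\setminus\{\ell\}$.

\begin{theorem}\label{th:main}
For every interaction $J$ and every transport kernel $\cK$,
\[
\alpha\ge\frac{\gamma_*\,e^{-6\bJ}}{4n\,\CAT}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\cK$ be any transport kernel.
\begin{enumerate}
\item For every $J$, $\alpha\ge\frac{\gamma_*}{4n}e^{-(n+6)\bJ}$.
\item If $J$ is nonnegative definite and $\lambda(J)<1$, then $\alpha\ge\frac{\gamma_*}{4n}(1-\lambda(J))e^{-6\bJ}$.
\item If $J$ is $\beta$ times the adjacency matrix of a graph of maximum degree $\Delta\ge3$, and $(\Delta-1)\tanh|\beta|\le1-\delta$ with $\delta>0$, then $\alpha\ge c(\delta)\gamma_*/n$.
\item If $J$ has nonnegative entries and $\chi=\max_\ell\sum_k\mu_J[\sigma_\ell\sigma_k]$, then $\alpha\ge\frac{\gamma_*}{4n}e^{-(6+2\chi)\bJ}$.
\end{enumerate}
\end{corollary}

Part (1) is exponential ergodicity at all temperatures. Part (2) doubles the range of the theorem of \cite{CM}, improves its constant, and allows any transport. Part (4) gives a rate of order $\gamma_*/n$ on finite subgraphs of $\mathbb Z^d$ for all $\beta<\beta_c$, since $\chi$ is bounded there \cite{ABF}.

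We next give converse bounds. The Glauber dynamics of $\mu=\mu_{J,h}$, with rate one at each site, has Dirichlet form $\cE_\mu(g)=\sum_\ell\mu[\Var_\ell g]$, where $\Var_\ell$ is the variance given the spins outside $\ell$. Let $\gap$ be the infimum of its spectral gap over $h\in\Gamma_\cA$.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
\item For all $J$ and $\cK$, $\alpha\le\min\{8/n,\ \gamma e^{4\bJ}/(2n)\}$.
\item For all $J$ and $\cK$,
\[
c\,\gamma_*\,e^{-7\bJ}\,n^{-2}\gap\ \le\ \alpha\ \le\ 17\,n\,e^{2\bJ}\gap.
\]
\item For $n\ge4$ there is a nonnegative definite $J$ with $\lambda(J)<1/2$ and $\bJ=\sqrt{n-2}/8$ such that $\alpha\le\frac2ne^{-2\bJ}$ for the single-site kernel.
\end{enumerate}
\end{theorem}

Thus, if $\bJ$ and $\CAT$ are bounded, $\alpha$ is of order exactly $\gamma_*/n$. If $J=0$ and $\gamma\le1/2$, the bounds coincide and $\alpha=\gamma/(2n)$.

By (2), for bounded $\bJ$ and polynomially bounded $1/\gamma_*$, the nonlinear equation has an inverse polynomial rate if and only if the Glauber dynamics has one, uniformly over $\Gamma_\cA$. For example, for the ferromagnet on a random regular graph, $\alpha$ is exponentially small with high probability beyond the tree uniqueness threshold, because the Glauber gap is; see \cite{DM,BBD}.

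By (3), a factor exponential in $\bJ$ cannot be avoided in a bound that is uniform over profiles. It can be avoided for the mean-field kernel when the magnetization stays away from $\pm1$. Let $\varrho$ be the infimum, over constant fields, of the modified log-Sobolev constant of the Glauber dynamics; see \eqref{eq:glauber}.

\begin{theorem}\label{th:mf}
Let $\cK\equiv1/n$, and let $J$ have zero diagonal and operator norm $\|J\|$. If $\mu_{J,h}$ has profile $m$ and $\delta=(1-|m|)/2$, then
\[
\alpha(h)\ge\frac{\delta\varrho}{4n}\exp\big(-2\|J\|\sqrt{2/\delta}\big).
\]
\end{theorem}

For the Sherrington--Kirkpatrick model, $\bJ$ is of order $\sqrt n$ while $\|J\|$ is bounded. Wang \cite{Wang} proved that $\varrho\ge c(\beta)$ with high probability when $\beta<1/2$. In that range, Theorem \ref{th:mf} gives a rate of order $1/n$ for every fixed $m\in(-1,1)$.

\subsection{The Curie--Weiss model}
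Let $J_{\ell k}=\beta/n$. For $\beta>1$, let $m_*$ be the positive solution of $m=\tanh(\beta m)$. It satisfies $m_*>\sqrt{1-1/\beta}$.

\begin{theorem}\label{th:CW}
For $\cK=\cK_\cA$ with any partition $\cA$, and with constants depending only on $\beta$, as $n\to\infty$,
\[
\alpha\asymp n^{-1}\ \ (\beta<1),\qquad\alpha\asymp n^{-3/2}\ \ (\beta=1),\qquad\log(1/\alpha)\asymp n\ \ (\beta>1).
\]
Moreover, let $\beta>1$ and $\sqrt{1-1/\beta}<m<m_*$. Let $p$ be uniform on $\{\sum_\ell\sigma_\ell=nm_n\}$, where $m_n\to m$, and let $\mu_{J,h}$ be the equilibrium with the profile of $p$. Then there is $c=c(\beta,m)>0$ such that, for any transport kernels,
\[
\lim_{n\to\infty}\ \inf_{t\le e^{cn}}\|p_t-\mu_{J,h}\|_{\rm TV}=1.
\]
\end{theorem}

In particular, the exponential dependence on $n$ in Corollary \ref{cor}(1) is necessary.

\subsection{Kac's program}
Take $\cK=\cK_\cA$ and $N\ge2$ particles, each carrying a configuration in $\Omega$. The sites $[N]\times[n]$ split into stripes $B_A=[N]\times A$. Let $\Omega_{N,\rho}\ne\emptyset$ be the set of configurations with density $\rho(A)$ of plus spins in each $B_A$, and let $\nu=\mu_J^{\otimes N}(\cdot\tc\Omega_{N,\rho})$. The Kac particle system of \cite{CM} is the $\nu$-reversible chain with Dirichlet form
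\begin{equation}\label{eq:EN}
\cE_N(F,G)=\frac1{Nn}\sum_{A\in\cA}\frac1{|A|}\sum_{\eta\sim_A\eta'}\frac{\nu(\eta)\nu(\eta')}{\nu(\eta)+\nu(\eta')}\big(F(\eta')-F(\eta)\big)\big(G(\eta')-G(\eta)\big).
\end{equation}
The inner sum is over ordered pairs that differ by a swap of two unequal spins in $B_A$. For $w\in\R^{Nn}$, let $\mathcal T_w\nu(\eta)\propto\nu(\eta)e^{\langle w,\eta\rangle}$.

\begin{theorem}\label{th:kac}
Let $\kappa=Ce^{12\bJ}n^2\log n$, with $C$ a suitable universal constant. For all $J,\cA,N,\rho$ and $w$,
\begin{equation}\label{eq:cov}
\lambda\big(\Cov[\mathcal T_w\nu]\big)\le\kappa .
\end{equation}
Moreover, for all $F>0$,
\begin{equation}\label{eq:kacMLSI}
\cE_N(F,\log F)\ge\frac1{2n}\,e^{-2\bJ(2+\kappa)}\Ent_\nu F.
\end{equation}
\end{theorem}

A bound of the form \eqref{eq:cov}, uniform in $N$ and $w$, was conjectured in \cite[Section 4.5]{CM}.

\begin{remark}\label{rem:half}
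The threshold $1/2$ of \cite{CM} is sharp for a particle inequality with constant of order $1/n$ valid for all $N\ge2$. Indeed, take $N=2$, $\cK=I$ and $\rho\equiv1/2$. The second particle is then the negative of the first, $\nu$ is identified with $\mu_{2J}$, and $\cE_2(F,F)=\frac1n\cE_{\mu_{2J}}(F)$. For the Curie--Weiss model with $\beta>1/2$, this chain has an exponentially small spectral gap. So Corollary \ref{cor}(2) cannot come from such an inequality.
\end{remark}

\subsection{Related work}
Entropy production for quadratic spin dynamics was studied in \cite{CS18} at infinite temperature. Total variation bounds for weakly interacting Ising systems were obtained in \cite{CS24}. The closest work to ours is \cite{CM}. Its strategy has since been used in \cite{ACCMS} to prove entropy decay for the mean-field dynamics of the hard-core model below the critical density.

Our proof of Theorem \ref{th:main} uses no particle system. We compare the entropy production with a linear inequality for an Ising measure whose field depends on $p$, and then use the Pythagorean identity \cite{Csi} to return to the true equilibrium. The idea of such a state-dependent equilibrium appears in the work on the Becker--D\"oring equations by Jabin and Niethammer \cite{JN} and by Ca\~nizo, Einav and Lods \cite{CEL}. The bounds on $\CAT$ are not new. They come from the spectral and localization methods of \cite{BB,EKZ,AJKPV,CE,BD,CCP}.

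The proof of \eqref{eq:cov} uses two classical tools, duplicated variables \cite{Leb} and the Edwards--Sokal coupling \cite{ES}. The passage from \eqref{eq:cov} to \eqref{eq:kacMLSI} follows the route proposed in \cite{CM}, which builds on \cite{BBD,CCP}.

\subsection{Plan of the paper}
Section \ref{sec:lower} proves Theorems \ref{th:main} and \ref{th:mf} and Corollary \ref{cor}. Section \ref{sec:upper} proves Theorems \ref{th:sharp} and \ref{th:CW}. Section \ref{sec:kac} proves Theorem \ref{th:kac} and ends with the questions that remain open.

\section{Entropy production for the nonlinear equation}\label{sec:lower}

\subsection{Preliminary facts}
The functions $\Phi$ and $\Psi$ are nonnegative, convex and homogeneous of degree one, hence subadditive. For $r,s\in(0,1)$ put
\begin{align*}
d(r\tc s)&=\Phi(r,s)+\Phi(1-r,1-s),\\
j(r,s)&=d(r\tc s)+d(s\tc r)=\Psi(r,s)+\Psi(1-r,1-s)=\Psi\big(r(1-s),(1-r)s\big).
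\end{align*}
For a probability $\pi$, a set $E$ and a function $F>0$, define
\begin{equation}\label{eq:var}
\Ent^E_\pi F:=\pi(E)\Ent_{\pi(\cdot|E)}F=\min_{z>0}\sum_{\eta\in E}\pi(\eta)\Phi(F(\eta),z).
\end{equation}
This quantity is concave and increasing in the weights $\pi(\eta)$. Note that $H_\ell(p\tc\mu)$ is the sum of $\Ent^E_\mu(p/\mu)$ over the edges $E$ of the cube in direction $\ell$.

Fix a strictly positive $p$. For a site $\ell$ and a configuration $x$ outside $\ell$, set
\[
\phi_\ell(x)=\sum_{k\ne\ell}J_{\ell k}x_k,\qquad a_\ell(x)=p(x,+)e^{-\phi_\ell(x)},\qquad b_\ell(x)=p(x,-)e^{\phi_\ell(x)}.
\]
Let $y$ be a configuration outside $k$. The exchange $((x,+),(y,-))\to((x,-),(y,+))$ is accepted with probability $e^{\phi_k(y)-\phi_\ell(x)}/(2\cosh(\phi_\ell(x)-\phi_k(y)))$. So the net flux of \eqref{eq:main} from $(x,+)$ to $(x,-)$ is
\begin{equation}\label{eq:flux}
\mathcal J_\ell(x)=\frac1n\sum_{k,y}\cK(\ell,k)\,\frac{a_\ell(x)b_k(y)-b_\ell(x)a_k(y)}{2\cosh(\phi_\ell(x)-\phi_k(y))}.
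\end{equation}
For any $\theta\in\Gamma_\cA$ and $f=p/\mu_{J,\theta}$, the entropy production $\cD(p)=-\frac d{dt}H(p_t\tc\mu_{J,\theta})|_{t=0}$ is therefore
\begin{equation}\label{eq:D}
\cD(p)=\sum_{\ell,x}\mathcal J_\ell(x)\log\frac{f(x,+)}{f(x,-)}
=\frac1{4n}\sum_{\ell,k}\cK(\ell,k)\sum_{x,y}\frac{\Psi\big(a_\ell(x)b_k(y),\,b_\ell(x)a_k(y)\big)}{\cosh(\phi_\ell(x)-\phi_k(y))}.
\end{equation}
The second form follows by symmetrizing in $(\ell,x)\leftrightarrow(k,y)$. It does not depend on $\theta$.

The constant $\alpha(h)$ is the best one in the inequality $\cD(p)\ge\alpha(h)H(p\tc\mu_{J,h})$, over positive $p$ with the profile of $\mu_{J,h}$. Indeed, \eqref{eq:decay} implies this inequality by differentiation at $t=0$. Conversely, $p_t\ge e^{-t}p$ stays positive, so Gr\"onwall's lemma gives \eqref{eq:decay} for positive $p$. The general case follows by continuity from $(1-\e)p+\e\mu_{J,h}$.

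Finally, if $p$ has the profile of $\mu_{J,h}$, then for every $\theta\in\Gamma_\cA$,
\begin{equation}\label{eq:pyth}
H(p\tc\mu_{J,\theta})=H(p\tc\mu_{J,h})+H(\mu_{J,h}\tc\mu_{J,\theta})\ge H(p\tc\mu_{J,h}),
\end{equation}
because $\log(\mu_{J,h}/\mu_{J,\theta})$ is an affine function of the $M_A$. It is therefore enough to bound $\cD(p)$ below by the entropy relative to \emph{some} $\mu_{J,\theta}$.

\subsection{Proof of Theorem \ref{th:main}}
Let $Z_\ell=\sum_x(a_\ell(x)+b_\ell(x))$, so that $e^{-\bJ}\le Z_\ell\le e^{\bJ}$. Define
\[
w_\ell(x)=\frac{a_\ell(x)+b_\ell(x)}{Z_\ell},\qquad r_\ell(x)=\frac{a_\ell(x)}{a_\ell(x)+b_\ell(x)},\qquad q_\ell=\sum_xw_\ell(x)r_\ell(x).
\]
With $I_\ell=\sum_xw_\ell(x)\,d(r_\ell(x)\tc q_\ell)$, one has for every $s\in(0,1)$
\begin{equation}\label{eq:I}
\sum_xw_\ell(x)\,d(r_\ell(x)\tc s)=I_\ell+d(q_\ell\tc s).
\end{equation}
Let $\bar q_\ell$ be the average of $q$ over the component containing $\ell$, and define $\theta\in\Gamma_\cA$ by $e^{2\theta_\ell}=\bar q_\ell/(1-\bar q_\ell)$. The theorem follows from the next two lemmas, together with \eqref{eq:AT} for $\mu_{J,\theta}$ and \eqref{eq:pyth}.

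\begin{lemma}
$4n\,\cD(p)\ge\gamma_*e^{-4\bJ}\sum_\ell\big(I_\ell+d(q_\ell\tc\bar q_\ell)\big)$.
\end{lemma}
\begin{proof}
By subadditivity and homogeneity of $\Psi$,
\begin{align*}
\sum_y\Psi\big(a_\ell(x)b_k(y),b_\ell(x)a_k(y)\big)&\ge Z_k\,\Psi\big(a_\ell(x)(1-q_k),b_\ell(x)q_k\big)\\
&=Z_\ell Z_k\,w_\ell(x)\,j(r_\ell(x),q_k).
\end{align*}
By \eqref{eq:I} and the convexity of $d(q_k\tc\cdot)$, the sum over $x$ is at least $Z_\ell Z_k(I_\ell+j(q_\ell,q_k))$. The denominators in \eqref{eq:D} are at most $e^{2\bJ}$, so
\[
4n\,\cD(p)\ge e^{-4\bJ}\Big(\sum_\ell I_\ell+\sum_{\ell,k}\cK(\ell,k)\,j(q_\ell,q_k)\Big).
\]
Applying \eqref{eq:gamma} to $q$ and to $1-q$ shows that the last sum is at least $\gamma_*\sum_\ell d(q_\ell\tc\bar q_\ell)$.
\end{proof}

\begin{lemma}
$H_\ell(p\tc\mu_{J,\theta})\le e^{2\bJ}\big(I_\ell+d(q_\ell\tc\bar q_\ell)\big)$ for every $\ell$.
\end{lemma}
\begin{proof}
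Fix $x$ and drop the arguments from $a,b,r,\phi,\bar q$. The weights $\mu_{J,\theta}(x,+)$ and $\mu_{J,\theta}(x,-)$ are proportional to $\bar qe^\phi$ and $(1-\bar q)e^{-\phi}$. By a suitable choice of $z$ in \eqref{eq:var}, the contribution of $x$ to $H_\ell$ is at most
\[
\Phi\big(ae^\phi,(a+b)\bar qe^\phi\big)+\Phi\big(be^{-\phi},(a+b)(1-\bar q)e^{-\phi}\big)\le e^{\bJ}(a+b)\,d(r\tc\bar q).
\]
Sum over $x$, and use \eqref{eq:I} and $Z_\ell\le e^{\bJ}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
We use stochastic localization in the following form; see \cite[Proposition 39 and Lemma 40]{CE} and \cite[Proposition 3.5]{CM}.

\begin{proposition}\label{prop:loc}
Let $\mathcal X\subset\{-1,1\}^L$ be nonempty, let $\Lambda$ be nonnegative definite, and let $\nu_{s,w}(\eta)\propto\exp(\frac s2\langle\eta,\Lambda\eta\rangle+\langle w,\eta\rangle)$ on $\mathcal X$. Suppose that $\lambda(\Cov[\nu_{s,w}])\le\kappa$ for all $s\in[0,1]$ and $w\in\R^L$. Then for each $w$ there is a random vector $W$ such that $\pi=\nu_{0,W}$ satisfies $\E\pi=\nu_{1,w}$ and
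\[
\E[\Ent_\pi F]\ge e^{-\kappa\lambda(\Lambda)}\Ent_{\nu_{1,w}}F\qquad\text{for all }F>0.
\]
\end{proposition}

In each case it suffices to bound $\CAT$.

(1) The density of $\mu_{J,h}$ with respect to the product measure $\mu_{0,h}$ has ratio of maximum to minimum at most $e^{n\bJ}$. Product measures satisfy \eqref{eq:AT} with constant $1$. Hence \eqref{eq:var} gives $\CAT\le e^{n\bJ}$; this is the Holley--Stroock argument \cite{HS}.

(2) and (3) Uniformly over all fields, \cite[Theorems 2.2 and 2.6]{CCP} give $\CAT\le(1-\lambda(J))^{-1}$ and $\CAT\le C(\delta)$ respectively. In case (3) we also have $\bJ\le2$.

(4) We argue as in \cite{BD,CE}. Set the diagonal of $J$ equal to $\bJ$, so that $J$ is nonnegative definite and $\lambda(J)\le2\bJ$. By the FKG, Ding--Song--Sun \cite{DSS} and Griffiths inequalities,
\[
0\le\Cov_{\mu_{sJ,w}}(\sigma_\ell,\sigma_k)\le\mu_J[\sigma_\ell\sigma_k]\qquad\text{for all }s\in[0,1],\ w\in\R^n.
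\]
So Proposition \ref{prop:loc} applies with $\mathcal X=\Omega$ and $\kappa=\chi$. Tensorization for the product measure $\pi$ and concavity in \eqref{eq:var} give $\CAT\le e^{2\bJ\chi}$. \qed

\subsection{Proof of Theorem \ref{th:mf}}
By definition, $\varrho$ is the largest constant such that
\begin{equation}\label{eq:glauber}
\varrho\,H(p\tc\mu_{J,\theta})\le\sum_{\ell,x}p(x)\,j\big(p(+\tc x),\mu_{J,\theta}(+\tc x)\big)
\end{equation}
for all positive $p$ and all constant fields $\theta$.

Let $L=\|J\|\sqrt{2/\delta}$. Every configuration satisfies $\sum_k\phi_k^2\le n\|J\|^2$, so it has at most $n\delta/2$ sites with $|\phi_k|>L$. Let $\bar a$ and $\bar b$ be the sums of $a_k(y)/n$ and $b_k(y)/n$ over the pairs $(k,y)$ with $|\phi_k(y)|\le L$. Under $p$, each spin value has mean density at least $\delta$. Hence $\bar a,\bar b\ge e^{-L}\delta/2$.

Keep only these pairs in \eqref{eq:D}. For them, $\cosh(\phi_\ell(x)-\phi_k(y))\le e^L\cosh\phi_\ell(x)$. Define the constant field $\theta$ by $e^{2\theta}=\bar a/\bar b$. Subadditivity of $\Psi$ gives
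\begin{align*}
4n\,\cD(p)&\ge e^{-L}\sum_{\ell,x}\frac{\Psi(a_\ell(x)\bar b,b_\ell(x)\bar a)}{\cosh\phi_\ell(x)}\\
&=e^{-L}\sum_{\ell,x}\frac{\bar ae^{\phi_\ell(x)}+\bar be^{-\phi_\ell(x)}}{\cosh\phi_\ell(x)}\,p(x)\,j\big(p(+\tc x),\mu_{J,\theta}(+\tc x)\big).
\end{align*}
The last fraction is at least $\delta e^{-L}$. We conclude by \eqref{eq:glauber} and \eqref{eq:pyth}. \qed

\section{Upper bounds and slowdown at low temperature}\label{sec:upper}

\subsection{Linearization}
Let $\mu=\mu_{J,h}$ with $h\in\Gamma_\cA$. Write $s_x=\mu(+\tc x)$, $v_x=s_x(1-s_x)$ and $\nabla_\ell g(x)=g(x,+)-g(x,-)$. Then $\cE_\mu(g)=\sum_{\ell,x}\mu(x)v_x(\nabla_\ell g(x))^2$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the span of the constants and the $M_A$.

\begin{lemma}\label{lem:lin}
For every $g$, $\ \alpha(h)\Var_\mu(g-\Pi g)\le\frac4n\,\cE_\mu(g)$.
\end{lemma}
\begin{proof}
Let $u=g-\Pi g$. The measure $p=(1+\e u)\mu$ has the profile of $\mu$, and $H(p\tc\mu)=\frac{\e^2}2\Var_\mu u+o(\e^2)$. Since $\nabla_\ell\Pi g$ is a constant depending only on the component of $\ell$, expanding \eqref{eq:D} gives
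\[
\cD(p)=\frac{\e^2}{2n}\sum_{\ell,k}\cK(\ell,k)\sum_{x,y}\frac{\mu(x)\mu(y)v_xv_y}{s_x(1-s_y)+(1-s_x)s_y}\big(\nabla_\ell g(x)-\nabla_kg(y)\big)^2+o(\e^2).
\]
The denominator is a convex combination of $s_y$ and $1-s_y$, so it is at least $v_y$. Likewise it is at least $v_x$. Using $(a-b)^2\le2a^2+2b^2$, we get $\cD(p)\le\frac{2\e^2}n\cE_\mu(g)+o(\e^2)$.
\end{proof}

If $h=0$ and $g$ is even, then $\Pi g$ is constant. Therefore
\begin{equation}\label{eq:even}
\alpha\le\frac{4\,\cE_{\mu_J}(g)}{n\Var_{\mu_J}g}\qquad\text{for every nonconstant even }g.
\end{equation}

\subsection{Tensorization from the spectral gap}
The usual comparison of entropy and variance loses a factor $\log(1/\min\mu)$, which is unbounded in the field. The next lemma avoids this loss.

\begin{lemma}\label{lem:ATgap}
$\CAT\le C(1+\bJ)\,n/\gap$.
\end{lemma}
\begin{proof}
Let $\Phi_+(u,w)=\Phi(u,w)\mathbf 1(u>w)$. This function is convex in $u$, and it is at most $\Phi(u,w')$ when $w'\le w$. We claim that, for $v\le w\le e^{4\bJ}v$,
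\begin{equation}\label{eq:split}
\Phi(u,v)\le2\Phi_+(u,w)+C(1+\bJ)(\sqrt u-\sqrt v)^2 .
\end{equation}
If $\log(u/v)\ge8\bJ+2$, then $\Phi_+(u,w)\ge u(\log\frac uv-4\bJ-1)\ge\frac12u\log\frac uv\ge\frac12\Phi(u,v)$. Otherwise, use the elementary bound $\Phi(t,1)\le C(1+\log_+t)(\sqrt t-1)^2$.

Let $\mu=\mu_{J,h}$ with $h\in\Gamma_\cA$, and $f=p/\mu$. By the chain rule,
\[
H(p\tc\mu)=\sum_\ell\sum_zp(z)\sum_{s=\pm}\Phi\big(p(s\tc z),\mu(s\tc z)\big),
\]
where $z$ is the configuration on $\{1,\dots,\ell-1\}$ and $s$ is the spin at $\ell$. Apply \eqref{eq:split} with $w=\max_x\mu(s\tc x)$. This is allowed because $\mu(s\tc x)$ varies with $x$ by a factor at most $e^{4\bJ}$. By Jensen's inequality, the terms $2\Phi_+$ at site $\ell$ sum to at most $2H_\ell(p\tc\mu)$.

For the remaining terms at site $\ell$, the triangle and data processing inequalities for the Hellinger distance give
\[
\sum_{z,s}\Big(\sqrt{p(z,s)}-\sqrt{p(z)\mu(s\tc z)}\Big)^2\le4\sum_\sigma\Big(\sqrt{p(\sigma)}-\sqrt{\mu(\sigma)}\Big)^2\le8\Var_\mu\sqrt f .
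\]
Finally, $\gap\cdot\Var_\mu\sqrt f\le\cE_\mu(\sqrt f)\le\sum_kH_k(p\tc\mu)$, because $\Var\sqrt f\le\Ent f$ for any probability measure. Testing on $\sigma_1$ shows $\gap\le1$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
(1) The even function $g=\sigma_1\sigma_2$ satisfies $\cE_{\mu_J}(g)\le2\Var_{\mu_J}g$. So \eqref{eq:even} gives $\alpha\le8/n$.

For the second bound, fix $A\in\cA$ and a nonconstant $u\in(0,\infty)^A$, extended by $1$ outside $A$. Take $p=\mu_{J,\theta}$ with $e^{2\theta_\ell}=\e u_\ell$. Then $a_\ell=\e u_\ell b_\ell$ and $\sum_xb_\ell(x)\le e^{\bJ}$, so
\[
\cD(p)\le\frac{\e\,e^{2\bJ}}{4n}\sum_{\ell,k\in A}\cK(\ell,k)\Psi(u_\ell,u_k).
\]
Let $\ominus$ be the all-minus configuration, and let $\ominus^\ell$ be its flip at $\ell$. Put $\omega_\ell=e^{2\phi_\ell(\ominus)}\ge e^{-2\bJ}$. Then $p(\ominus^\ell)=\e u_\ell\omega_\ell\,p(\ominus)$, while for any $h\in\Gamma_\cA$ the ratio $\mu_{J,h}(\ominus^\ell)/\omega_\ell$ is constant over $\ell\in A$. Hence
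\[
H(p\tc\mu_{J,h})\ge\sum_{\ell\in A}\Phi\big(p(\ominus^\ell),\mu_{J,h}(\ominus^\ell)\big)\ge\e\,p(\ominus)e^{-2\bJ}\sum_{\ell\in A}\Phi(u_\ell,\bar u).
\]
Let $\e\to0$, so that $p(\ominus)\to1$, and optimize over $A$ and $u$.

\smallskip
(2) The lower bound follows from Theorem \ref{th:main} and Lemma \ref{lem:ATgap}. For the upper bound, fix $\mu=\mu_{J,h}$ with $h\in\Gamma_\cA$. For $x,y$ outside the same site $\ell$, one has $s_x(1-s_y)\le e^{2\bJ}\sqrt{v_xv_y}$. Averaging over $x$ and $y$ gives $\Var_\mu\sigma_\ell\le e^{2\bJ}\mu[\Var_\ell\sigma_\ell]$. By Cauchy--Schwarz, every affine function $l$ then satisfies $\Var_\mu l\le ne^{2\bJ}\cE_\mu(l)$.

Write $g=\Pi g+u$. Since $\cE_\mu(\Pi g)\le2\cE_\mu(g)+2\cE_\mu(u)$ and $\cE_\mu(u)\le n\Var_\mu u$,
\[
\Var_\mu g=\Var_\mu\Pi g+\Var_\mu u\le2ne^{2\bJ}\cE_\mu(g)+\big(1+2n^2e^{2\bJ}\big)\Var_\mu u .
\]
By Lemma \ref{lem:lin} and $\alpha\le8/n$, this is at most $\alpha^{-1}e^{2\bJ}(16+\frac4n+8n)\cE_\mu(g)\le17n\alpha^{-1}e^{2\bJ}\cE_\mu(g)$.

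\smallskip
(3) Let $J_{1k}=J_{2k}=t:=1/(8\sqrt{n-2})$ for $k\ge3$, and likewise for the transposed entries. Let the other off-diagonal entries be zero and the diagonal entries be $\sqrt2/8$. Then $J$ is nonnegative definite, $\lambda(J)=\sqrt2/4$ and $\bJ=\sqrt{n-2}/8$.

Let $\mu=\mu_{J,\theta}$, with $e^{2\theta_1}=e^{2\theta_2}=\e$ and $\theta_k=0$ for $k\ge3$. Fix a strictly positive probability $\pi$ on $E=\{\sigma_1=\sigma_2=1\}$, and set
\[
p=(1-\e)\mu(\cdot\tc E^c)+\e\pi .
\]
We let $\e\to0$ with $n$ and $\pi$ fixed. The equilibrium $\mu_{J,h}$ with the profile of $p$ gives probability $O(\e)$ to each of $\{\sigma_1=1\}$ and $\{\sigma_2=1\}$. Thus $e^{2h_1}$ and $e^{2h_2}$ are $O(\e)$, and $\mu_{J,h}(E)=O(\e^2)$. It follows that $H(p\tc\mu_{J,h})\ge(1-o(1))\,\e\log(1/\e)$.

The density $f=p/\mu$ is a constant $1+O(\e)$ off $E$, and is of order $1/\e$ on $E$. So in the first expression in \eqref{eq:D}, only edges with $(x,+)\in E$ contribute. Those with $\ell\ge3$ contribute $O(\e)$. For $\ell=1,2$ the logarithm equals $\log(1/\e)+O(1)$, and by \eqref{eq:flux},
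\[
\mathcal J_\ell(x)\le\frac\e n\,\pi(x,+)\,e^{-2\phi_\ell(x)}\,p\big[e^{2\phi_\ell}\big].
\]
In the limit of $p$, the spins $\sigma_k$ with $k\ge3$ are independent with field $-2t$. Hence $p[e^{2\phi_\ell}]\to\cosh(2t)^{-(n-2)}\le1$, and so $\alpha\le\frac2n\pi[e^{-2\phi_1}]$. Now let $\pi$ concentrate on the all-plus configuration, where $\phi_1=\bJ$. \qed

\subsection{Proof of Theorem \ref{th:CW}}
Here $\bJ\le\beta$. Write $M=\sum_\ell\sigma_\ell$. The facts we use about the law of $M$ are classical; see \cite{Ellis}.

For $\beta<1$, apply Corollary \ref{cor}(2) and Theorem \ref{th:sharp}(1).

For $\beta=1$, one has $\CAT\le C\sqrt n$ by \cite[Corollary 2.4]{CCP}, so $\alpha\ge cn^{-3/2}$. Under $\mu_J$, the variable $M/n^{3/4}$ converges, with its moments, to a law with a density. Thus $g=M^2$ satisfies $\Var_{\mu_J}g\ge cn^3$ and $\cE_{\mu_J}(g)\le4n\,\mu_J[(|M|+1)^2]\le Cn^{5/2}$. Then \eqref{eq:even} gives $\alpha\le Cn^{-3/2}$.

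For $\beta>1$, the test function $\mathbf 1(M>0)$ gives $\gap\le Cn\,\mu_J(|M|\le2)\le e^{-cn}$ for large $n$. Apply Theorem \ref{th:sharp}(2) and Corollary \ref{cor}(1).

\smallskip
We turn to the last assertion, with constants now depending on $\beta$ and $m$. For an exchangeable measure, the sum over $y$ in \eqref{eq:flux} does not depend on $k$. Therefore $p_t$ is exchangeable and independent of $\cK$, and $h$ is a constant field $h_n$.

Under $p_t$, the variable $s=M/n$ has the time-$t$ law of a birth and death chain started at $m_n$, with jumps $\pm2/n$. The jump rates are at most $1$, and they equal
\[
c_t^+(s)=\E_t[B(s,s')]+O(1/n),\qquad c_t^-(s)=\E_t[B(s',s)]+O(1/n),
\]
where $\E_t$ averages over an independent magnetization $s'$ drawn from $p_t$, and
\[
B(s,s')=\frac{(1-s)(1+s')}{4(1+e^{-2\beta(s-s')})}.
\]
The function $G(s,s')=B(s,s')-B(s',s)$ is smooth and vanishes on the diagonal. Since $m>\sqrt{1-1/\beta}$,
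\[
\partial_1G(m,m)=2B(m,m)\Big(\beta-\frac1{1-m^2}\Big)<0.
\]
Let $V_t$ be the variance of $s$ under $p_t$. The mean of $s$ stays equal to $m_n$, so Taylor's formula gives $c_t^+(s)-c_t^-(s)=G(s,m_n)+O(V_t+1/n)$. Fix a small $\delta\in(0,m_*-m)$. For large $n$, and as long as $V_t\le2\delta^2$,
\[
\operatorname{sgn}(s-m)\big(c_t^+(s)-c_t^-(s)\big)\le-c\delta\qquad\text{whenever }\delta/2\le|s-m|\le\delta .
\]
Choose $\eta=\eta(\delta)>0$ small. The drift of $e^{\eta n|s-m|}$ is then nonpositive in this region, and is at most $Ce^{\eta n\delta/2}$ when $|s-m|<\delta/2$. Let $\tau$ be the exit time from $[m-\delta,m+\delta]$. Optional stopping gives
\[
\mathbb P(\tau\le t)\le C(1+t)e^{-\eta n\delta/2}
\]
for all $t$ up to the first time at which $V_t=2\delta^2$. For $t\le e^{\eta n\delta/4}$ the right side is $o(1)$, which forces $V_t\le\delta^2+o(1)$. By continuity, $V_t$ does not reach $2\delta^2$ before time $e^{\eta n\delta/4}$. So $p_t(|s-m|\le\delta)\to1$ uniformly up to that time.

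On the other hand, for any fixed nonzero constant field, the equilibrium mean of $s$ has a limit outside $[-m_*,m_*]$. This mean is monotone in the field, so $h_n\to0$. By the large deviation principle for $s$, the measure $\mu_{J,h}$ then concentrates near $\{-m_*,m_*\}$. Hence $\mu_{J,h}(|s-m|\le\delta)\to0$. \qed

\section{Kac's program at all temperatures}\label{sec:kac}

For distinct sites $u=(i,\ell)$ and $v=(i',k)$, put $J_{uv}=J_{\ell k}\mathbf 1(i=i')$. In this section $\e=e^{-4\bJ}$.

\subsection{Removing the fields}
Let $X,Y$ be independent samples from $\mathcal T_w\nu$. Set $\zeta=(X+Y)/2$ and $\xi=(X-Y)/2$. For a unit vector $z\in\R^{Nn}$,
\[
\Var\langle z,X\rangle=2\,\E\langle z,\xi\rangle^2 .
\]
Condition on $\zeta$. Then $\xi$ vanishes off $D=\{u:\zeta_u=0\}$ and takes the values $\pm1$ on $D$. Put $D_A=D\cap B_A$, $N_A=|D_A|$ and $S_A=\sum_{u\in D_A}\xi_u$.

In the product of the weights of $X=\zeta+\xi$ and $Y=\zeta-\xi$, all terms linear in $\xi$ cancel. The constraints on $X$ and $Y$ reduce to $S:=(S_A)_{A\in\cA}=0$. So each $N_A$ is even, and the conditional law of $\xi$ is
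\[
Q=P(\cdot\tc S=0),\qquad P(\xi)\propto\exp\Big(2\sum_{\{u,v\}\subset D}J_{uv}\xi_u\xi_v\Big).
\]
This law does not involve $w$. To prove \eqref{eq:cov}, it suffices to show that, for every $D$ with all $N_A$ even,
\begin{equation}\label{eq:goal}
Q\big[\langle z,\xi\rangle^2\big]\le C\e^{-3}n^2\log n .
\end{equation}

\subsection{Free spins}
Given $\xi$, open each edge $\{u,v\}\subset D$ with $J_{uv}\xi_u\xi_v>0$ independently with probability $1-e^{-4|J_{uv}|}$. Let $\omega$ be the set of open edges, and keep the names $P,Q$ for the joint laws. Then
\begin{equation}\label{eq:ES}
P(\xi,\omega)\propto\prod_{\{u,v\}\in\omega}\big(e^{4|J_{uv}|}-1\big)\mathbf 1(J_{uv}\xi_u\xi_v>0).
\end{equation}
Call a site \emph{free} if it is isolated in $\omega$. Three properties are immediate.
\begin{itemize}
\item[(a)] Under $P$, the particles are independent, and each cluster lies in one particle.
\item[(b)] Under $P$, given $\omega$, each cluster takes one of two opposite sign patterns, uniformly and independently.
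\item[(c)] Under both $P$ and $Q$, given $\xi$, all sites of a set $U\subset D$ are free with probability at least $\e^{|U|}$, and the edges of different particles are independent.
\end{itemize}

Let $R_A$ be the number of free sites in $D_A$, and let $S'_A$ be the sum of $\xi$ over the other sites of $D_A$. Since $N_A$ is even, $R_A$ and $S'_A$ have the same parity. Let $\cF$ be the $\sigma$-field generated by $\omega$ and the non-free spins. By (b),
\begin{equation}\label{eq:prod}
P(S=0\tc\cF)=\prod_Ab(R_A,S'_A),
\end{equation}
where $b(R,s)$ is the probability that $R$ independent uniform signs sum to $s$. For $|s|\le R$ with the parity of $R$, and with the convention $0/0=0$, Stirling's formula gives
\begin{equation}\label{eq:binom}
\frac{s^2}{4R}-C\le-\log b(R,s)-\frac12\log(1+R)\le\frac{s^2}R+C .
\end{equation}

\begin{lemma}\label{lem:LLT}
$-\log P(S=0)\le\frac12\sum_A\log(1+N_A)+C\e^{-3}n\log n$.
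\end{lemma}
\begin{proof}
Let $\tau=\log(8n)$. Call $A$ \emph{small} if $N_A\le8\e^{-2}\tau|A|$, and \emph{large} otherwise. Let $E$ be the event that, for every small $A$, all sites of $D_A$ are free. By (c),
\[
-\log P(E)\le8\e^{-2}\tau n\log(1/\e)\le8\e^{-3}\tau n .
\]
By \eqref{eq:ES}, $P'=P(\cdot\tc E)$ is a measure of the same form, with the couplings at these sites set to zero. So it also satisfies (a)--(c). Under $P'$ we have $S'_A=0$ for every small $A$.

Let $A$ be large. Then $R_A$ is a sum of independent contributions of the particles, and its mean is at least $\e N_A$. Given $\omega$, the variable $S'_A$ is a sum of independent symmetric contributions of the clusters. Each particle has at most $|A|$ sites in $D_A$. So in both sums the absolute values of the terms have bounds whose squares add up to at most $|A|N_A$. By Hoeffding's inequality,
\[
P'(R_A<\e N_A/2)\le e^{-\e^2N_A/(2|A|)}\le e^{-4\tau},\qquad P'\big((S'_A)^2>2\tau|A|N_A\big)\le2e^{-\tau}.
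\]
With $P'$-probability at least $1/2$, none of these events occurs for any large $A$. In that case, every large $A$ satisfies
\[
|S'_A|\le\e N_A/2\le R_A,\qquad(S'_A)^2/R_A\le4\tau|A|/\e .
\]
Now apply \eqref{eq:prod} and the upper bound in \eqref{eq:binom}, using $R_A\le N_A$ and $\sum_A|A|=n$.
\end{proof}

The first term in Lemma \ref{lem:LLT} grows with $N$. It cancels once the free spins are integrated out. Let $\mathsf H$ be the relative entropy of $Q$ with respect to $P$, both restricted to $\cF$.

\begin{lemma}\label{lem:H}
$\mathsf H+\frac14\,Q\big[\sum_A(S'_A)^2/R_A\big]\le C\e^{-3}n\log n$.
\end{lemma}
\begin{proof}
On $\cF$, the density of $Q$ is \eqref{eq:prod} divided by $P(S=0)$. By the lower bound in \eqref{eq:binom} and Lemma \ref{lem:LLT}, the left side is at most
\[
\frac12\sum_AQ\Big[\log\frac{1+N_A}{1+R_A}\Big]+C\e^{-3}n\log n .
\]
The set $D_A$ meets $k\ge N_A/|A|$ particles. Choose one site of $D_A$ in each of them. By (c), under $Q$ the variable $R_A$ stochastically dominates a binomial with parameters $k$ and $\e$. Hence $Q[(1+R_A)^{-1}]\le1/(\e(k+1))$. By Jensen's inequality, the sum above is at most $\sum_A\log(|A|/\e)\le n/\e$.
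\end{proof}

\subsection{Proof of the covariance bound}
Write $\langle z,\xi\rangle=L+L'$, where $L$ collects the non-free sites and $L'$ the free ones.

The variable $L$ is $\cF$-measurable. Under $P$, given $\omega$, it is a sum of independent signs whose squared coefficients add up to at most $n$, since a cluster has at most $n$ sites. Thus $P[e^{L^2/(4n)}]\le\sqrt2$, and the entropy inequality gives
\[
Q[L^2]\le4n\big(\mathsf H+\log\sqrt2\big).
\]

Under $Q(\cdot\tc\cF)$, the free spins of different stripes are independent. Those in $D_A$ are uniform subject to having sum $-S'_A$. Let $\bar z_A$ be the average of $z$ over these sites, with $\bar z_A=0$ if there are none. By the variance formula for sampling without replacement, $L'$ has conditional variance at most $2$. Its conditional mean is $-\sum_A\bar z_AS'_A$. Since $\sum_AR_A\bar z_A^2\le1$, Cauchy--Schwarz gives
\[
Q[(L')^2]\le2+Q\Big[\sum_A(S'_A)^2/R_A\Big].
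\]
Lemma \ref{lem:H} now yields \eqref{eq:goal}, and hence \eqref{eq:cov}. \qed

\subsection{Proof of the modified log-Sobolev inequality}
Set the diagonal of $J$ equal to $\bJ$. Let $\Lambda$ consist of $N$ diagonal blocks equal to $J$, so that $\Lambda$ is nonnegative definite and $\lambda(\Lambda)\le2\bJ$. The bound \eqref{eq:cov} holds for $sJ$, $s\in[0,1]$, with the same $\kappa$. By Proposition \ref{prop:loc} with $\mathcal X=\Omega_{N,\rho}$,
\begin{equation}\label{eq:step}
\Ent_\nu F\le e^{2\bJ\kappa}\,\E[\Ent_\pi F],\qquad\E\pi=\nu .
\end{equation}
Here $\pi$ is a product over the stripes, and each factor is a product of Bernoulli laws conditioned on their sum.

In each stripe, call the sites carrying the minority spin value \emph{balls}, breaking ties arbitrarily. An \emph{$A$-star} is a set of all the configurations that agree outside $B_A$ and have all but one of their balls in $B_A$ at prescribed positions. An $A$-star has at least $N|A|/2$ elements, and each pair $\eta\sim_A\eta'$ lies in exactly one of them.

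A conditioned Bernoulli product is strongly log-concave \cite{BBL}. For such a measure, the entropy of $F$ is at most the sum of $\Ent^EF$ over all stars $E$; see \cite[Lemma 11]{CGM} and \cite[Proposition 3.3]{CM}. Tensorizing over the stripes and using concavity in \eqref{eq:var}, we obtain
\[
\E[\Ent_\pi F]\le\sum_A\ \sum_{A\text{-stars }E}\E[\Ent^E_\pi F]\le\sum_A\ \sum_{A\text{-stars }E}\Ent^E_\nu F .
\]
Within an $A$-star $E$, the weights $\nu(\eta)$ differ by a factor at most $e^{4\bJ}$. So $\nu(E)\ge\frac14N|A|e^{-4\bJ}(\nu(\eta)+\nu(\eta'))$ for all $\eta,\eta'\in E$. By Jensen's inequality,
\begin{align*}
\Ent^E_\nu F&\le\frac1{2\nu(E)}\sum_{\eta,\eta'\in E}\nu(\eta)\nu(\eta')\Psi(F(\eta),F(\eta'))\\
&\le\frac{2e^{4\bJ}}{N|A|}\sum_{\eta,\eta'\in E}\frac{\nu(\eta)\nu(\eta')}{\nu(\eta)+\nu(\eta')}\Psi(F(\eta),F(\eta')).
\end{align*}
Summing over the stars and comparing with \eqref{eq:EN} gives $\E[\Ent_\pi F]\le2ne^{4\bJ}\cE_N(F,\log F)$. Together with \eqref{eq:step}, this proves \eqref{eq:kacMLSI}. \qed

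\subsection{Open problems}
For the nonlinear equation with $\cK=\cK_\cA$ and bounded $\bJ$, the worst-case rate is $e^{-\Theta(n)}$. For the particle system we do not determine the corresponding exponent. Theorem \ref{th:kac} gives the lower bound $e^{-O(n^2\log n)}$, while Remark \ref{rem:half} gives examples with constant at most $e^{-cn}$. We expect the latter order to be the true one. We have also not determined the best powers of $n$ in Theorem \ref{th:sharp}(2).

\end{document}
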